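# A short proof of the sharp Hardy–Littlewood–Sobolev inequality on the upper half space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dou and Zhu proved that the Riesz extension operator from $L^p(\mathbb R^{n-1})$ to $L^q(\mathbb R^n_+)$ is bounded, that its norm is attained, and that all extremals are radial. We give a short proof using only basic facts about $L^p$ spaces. It needs no interpolation theorem, maximal function, Riesz rearrangement inequality, Brezis–Lieb lemma or concentration compactness, and it does not use the classical Hardy–Littlewood–Sobolev inequality. We also reprove their classification of positive solutions at the conformal exponent, without regularity theory.

## 1. Introduction

Let $n\ge2$ and $d=n-1$, and identify $\mathbb R^d$ with the boundary of $\mathbb R^n_+=\{z=(x,t):x\in\mathbb R^d,\ t>0\}$. Write $p'$ for the conjugate exponent of $p$. Fix
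$$1<p<q<\infty,\qquad \lambda=\frac d{p'}+\frac nq, \tag{1}$$
and define
$$Ef(z)=\int_{\mathbb R^d}\frac{f(y)}{|z-y|^{\lambda}}\,dy,\qquad E^*g(y)=\int_{\mathbb R^n_+}\frac{g(z)}{|z-y|^{\lambda}}\,dz .$$
Let $S$ be the best constant in $\|Ef\|_{L^q(\mathbb R^n_+)}\le S\|f\|_{L^p(\mathbb R^d)}$. An *extremal* is a nonzero $f\in L^p$ for which equality holds.

**Theorem A.** *The constant $S$ is finite and extremals exist. Every extremal is a constant multiple of a positive function that is radially symmetric and nonincreasing about some point.*

Put $\lambda=n-\alpha$. The main theorem of Dou and Zhu [6, Theorem 1.1] assumes $1<\alpha<n$, $1<p<\frac{n-1}{\alpha-1}$ and $\frac nq=\frac{n-1}p-(\alpha-1)$. This is exactly the case $\lambda<d$ of (1). Their Theorem 1.2 and Corollary 1.3 are its dual forms.

We also prove their classification theorem [6, Theorem 1.4]. Here $\omega_n$ is the volume of the unit ball of $\mathbb R^n$.

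**Theorem B.** *Let $0<\lambda<d$, $p'=2d/\lambda$ and $q=2n/\lambda$. If $f\in L^p_{\rm loc}(\mathbb R^d)$ is positive and*
$$f^{p-1}=E^*\big((Ef)^{q-1}\big)\quad\text{a.e.}, \tag{2}$$
*then, for some $c>0$ and $(x_0,t_0)\in\mathbb R^n_+$,*
$$f(y)=c\,\big(|y-x_0|^2+t_0^2\big)^{-(2d-\lambda)/2}\quad\text{a.e.} \tag{3}$$
*The extremals are exactly the nonzero multiples of these functions, and*
$$S=(n\omega_n)^{-1/p}\left(\int_{|\xi|<1}\Big(\int_{|\eta|=1}\frac{d\eta}{|\xi-\eta|^\lambda}\Big)^q d\xi\right)^{1/q}. \tag{4}$$
*For $\lambda=n-2$ this equals $n^{\frac{n-2}{2(n-1)}}\omega_n^{1-\frac1n-\frac1{2(n-1)}}$.*

### Previous proofs

Dou and Zhu follow the scheme of Lieb [14]; see also Hang, Wang and Yan [10]. They prove the inequality, with a Lorentz-space refinement, by Marcinkiewicz interpolation. They obtain an extremal from the Riesz rearrangement inequality, a selection argument for monotone functions, and the Brezis–Lieb lemma. Symmetry comes from Lieb's strict rearrangement theorem.

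Ngô, Nguyen and Nguyen [17] extended the inequality and the existence of extremals to the whole range (1), which they showed is optimal. They also treat weights and higher codimension. Their two proofs of the inequality, the simplest I know of, rely on the classical Hardy–Littlewood–Sobolev (HLS) inequality and on maximal functions respectively. Their existence proof again uses symmetric decreasing rearrangement.

The subcritical method of Dou, Guo and Zhu [5] and Gluck [9] applies to conformal exponents. For related inequalities, rearrangement has been avoided by concentration compactness [15] or by a separately proved refined inequality [8].

The proof of Theorem B in [6] combines moving spheres with a regularity theory of Brezis–Kato type and three calculus lemmas. Remark 3.8 there notes that a characterization of measures due to Frank and Lieb [7] can replace the use of continuity.

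### What is new

The theorems are known. The contribution is the proof, which is organized around the continuous function $V=t^{n/q}Ef$.

1. With respect to hyperbolic volume, $V$ is bounded and lies in weak $L^m$ for some $m<q$. This follows from Hölder's inequality and one explicit integral. It gives at once both the inequality and the refinement needed for compactness, with no symmetry assumption on $f$.
2. Positivity of the kernel turns weak convergence of a maximizing sequence into almost everywhere convergence. The limit solves the Euler–Lagrange equation, and this forces it to have full norm.
3. In Theorem B, the spheres are moved on $V$, which is automatically continuous. They stop at the maximum point of $V$, and (3) then follows from a change of variables. No regularity theorem, calculus lemma or characterization of measures is needed.

Several ingredients are borrowed ideas, each proved below in the form used.

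- Splitting a kernel to obtain a weak-type bound is classical [18]. For hyperbolic formulations of HLS inequalities, see Beckner [2].
- The use of a refined inequality to obtain a nonzero limit comes from [14, 8]. Using the Euler–Lagrange map on a maximizing sequence is also a known device; compare [11].
- The symmetry proof combines one polarization [1, 3] with bisecting hyperplanes [16, 7].
- Moving spheres come from [13, 12]. Estimate (13) is the integral estimate of Chen, Li and Ou [4], as adapted in [6].

Sections 2–4 prove Theorem A, and Section 5 proves Theorem B.

## 2. The inequality

Let $e=(0,1)\in\mathbb R^n_+$ and $k(y)=|e-y|^{-\lambda}=(1+|y|^2)^{-\lambda/2}$. Since $\lambda p'>d$, we have $k\in L^{p'}$. For $f\in L^p$ and $z=(x,t)$, put
$$f_z(y)=t^{d/p}f(x+ty).$$
By (1), $Ef_z(w)=t^{n/q}Ef(x+tw)$. Thus $f\mapsto f_z$ preserves both $\|f\|_p$ and $\|Ef\|_q$. Define
$$V(z)=t^{n/q}Ef(z)=\int k f_z\,dy,\qquad d\mu=\frac{dx\,dt}{t^{n}} .$$
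Then
$$\|Ef\|_q^q=\int |V|^q\,d\mu,\qquad \sup|V|\le\|k\|_{p'}\|f\|_p. \tag{5}$$

Fix $m$ with $\max(p,\,qd/n)<m<q$. In this section, constants depend only on $n,p,q,m$.

**Lemma 1.** *If $f\ge0$ and $\|f\|_p=1$, then $\|Ef\|_q^q\le C(\sup V)^{q-m}$.*

*Proof.* Fix $y\in\mathbb R^d$ and $\tau>0$. Translating in $x$ and then substituting $s=t^{d/p}f(x)$ gives
$$
\begin{aligned}
\int (f_z(y)-\tau)_+\,d\mu(z)&=\int_{\mathbb R^d}\int_0^\infty\big(t^{d/p}f(x)-\tau\big)_+\frac{dt}{t^{d+1}}\,dx\\
&=\frac pd\int_\tau^\infty\frac{s-\tau}{s^{p+1}}\,ds=\frac{\tau^{1-p}}{d(p-1)} .
\end{aligned} \tag{6}
$$

The number $\gamma=d/p'+d/m$ is smaller than both $\lambda$ and $d$. Hence $k(y)\le|y|^{-\gamma}$, and for every $R>0$,
$$\|k\|_{L^{p'}(|y|>R)}\le CR^{-d/m},\qquad \int_{|y|<R}k\le CR^{d/p-d/m}.$$
Take $\tau=R^{-d/p}$. In $V(z)=\int kf_z$, use Hölder's inequality on $|y|>R$, and use $f_z\le\tau+(f_z-\tau)_+$ on $|y|<R$. This gives
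$$V(z)\le C_0R^{-d/m}+W(z),\qquad W(z)=\int_{|y|<R}k(y)\,(f_z(y)-\tau)_+\,dy .$$
By (6),
$$\int W\,d\mu\le CR^{d/p-d/m}R^{d/p'}=CR^{d-d/m}.$$
Chebyshev's inequality now gives $\mu\{V>2C_0R^{-d/m}\}\le CR^d$. Since $R$ is arbitrary, $\mu\{V>s\}\le Cs^{-m}$ for all $s>0$. Therefore
$$\|Ef\|_q^q=q\int_0^{\sup V}s^{q-1}\mu\{V>s\}\,ds\le C(\sup V)^{q-m}. \qquad\square$$

Since $|Ef|\le E|f|$, Lemma 1 and (5) show that $S<\infty$. Clearly $S>0$. By duality, $E^*:L^{q'}\to L^{p'}$ also has norm $S$.

## 3. Existence of an extremal

We use a textbook fact.

**(W)** *A bounded sequence in $L^s$, $1<s<\infty$, that converges a.e. converges weakly to the same limit.*

Indeed, by Fatou's lemma we may subtract the limit and assume $h_j\to0$ a.e. For $\varphi\in L^{s'}$ we have $(|h_j\varphi|-\varepsilon|h_j|^s)_+\le C_\varepsilon|\varphi|^{s'}$. Dominated convergence gives $\limsup\int|h_j\varphi|\le\varepsilon\sup_j\|h_j\|_s^s$ for every $\varepsilon>0$.

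**A nonzero weak limit.** Choose $f_j\ge0$ with $\|f_j\|_p=1$ and $\|Ef_j\|_q\to S$. By Lemma 1, there are $c>0$ and points $z_j$ with $\int k\,(f_j)_{z_j}\ge c$. Replace $f_j$ by $(f_j)_{z_j}$ and pass to a subsequence with $f_j\rightharpoonup f$ in $L^p$. Then $f\ge0$ and $\int kf\ge c$, so $0<\|f\|_p\le1$.

**The limit solves the Euler–Lagrange equation.** Put
$$g_j=(Ef_j)^{q-1},\qquad u_j=S^{-q}E^*g_j,$$
and define $g,u$ from $f$ in the same way. Then
$$\|g_j\|_{q'}\le S^{q-1},\qquad \|u_j\|_{p'}\le1,\qquad \int f_ju_j=S^{-q}\|Ef_j\|_q^q\to1. \tag{7}$$
For each $z\in\mathbb R^n_+$ the kernel $|z-\cdot|^{-\lambda}$ lies in $L^{p'}$, so $g_j\to g$ pointwise. By (W), $|g_j-g|\rightharpoonup0$ in $L^{q'}$. Fix a strictly positive $\varphi\in L^p$. Since the kernel is positive and $E\varphi\in L^q$,
$$\int\varphi\,|u_j-u|\le S^{-q}\int|g_j-g|\,E\varphi\to0 .$$

For $a,b\ge0$ let $Y(a,b)=a^p/p+b^{p'}/p'-ab$. By Young's inequality $Y\ge0$, with equality only when $b=a^{p-1}$. By (7), $\int Y(f_j,u_j)\to0$. So along a subsequence, at almost every point,
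$$u_j\to u<\infty\quad\text{and}\quad Y(f_j,u_j)\to0 .$$
At such a point the sequence $f_j$ is bounded, and each of its limit points $a$ satisfies $a^{p-1}=u$. Thus $f_j\to u^{1/(p-1)}$ a.e., and (W) gives $u=f^{p-1}$.

**The limit is an extremal.** We now have
$$\|f\|_p^p=\int fu=S^{-q}\|Ef\|_q^q\le\|f\|_p^q .$$
Since $q>p$ and $0<\|f\|_p\le1$, this forces $\|f\|_p=1$ and $\|Ef\|_q=S$. $\square$

## 4. Symmetry of all extremals

Let $f$ be any extremal. Then $|Ef|=E|f|$ a.e. Since the kernel is strictly positive, $f$ is a constant multiple of $|f|$. So assume $f\ge0$ and $\|f\|_p=1$, and define $g,u$ as in Section 3. We have $\|u\|_{p'}\le1=\int fu$, so equality in Hölder's inequality gives
$$f^{p-1}=u=S^{-q}E^*g>0\quad\text{a.e.} \tag{8}$$

Let $H\subset\mathbb R^d$ be an open half space and $\sigma$ the reflection in $\partial H$. Put $\sigma(x,t)=(\sigma x,t)$ and $H^+=H\times(0,\infty)$. For $z\in H^+$,
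$$Ef(z)-Ef(\sigma z)=\int_HK(z,y)\big(f(y)-f(\sigma y)\big)\,dy, \tag{9}$$
where $K(z,y)=|z-y|^{-\lambda}-|z-\sigma y|^{-\lambda}$ is positive on $H^+\times H$.

**Lemma 2.** *If $\int_Hf^p\ge\frac12$, then $f\ge f\circ\sigma$ a.e. in $H$.*

*Proof.* Suppose not. Since $H$ carries at least half of the mass, $f-f\circ\sigma$ takes both signs on subsets of $H$ of positive measure. Let $F=\max(f,f\circ\sigma)$ in $H$ and $F=\min(f,f\circ\sigma)$ outside $H$. Then $\|F\|_p=1$ and $F+F\circ\sigma=f+f\circ\sigma$. For every $z\in H^+$,
$$EF(z)+EF(\sigma z)=Ef(z)+Ef(\sigma z),$$
$$EF(z)-EF(\sigma z)=\int_HK\,|f-f\circ\sigma|\,dy>|Ef(z)-Ef(\sigma z)| .$$
Strict convexity of $s\mapsto s^q$ gives $EF(z)^q+EF(\sigma z)^q>Ef(z)^q+Ef(\sigma z)^q$. Integrating over $H^+$ yields $\|EF\|_q>S$, a contradiction. $\square$

Translate $f$ so that each coordinate hyperplane bisects the measure $f^p\,dy$. Lemma 2, applied to both sides of each of these hyperplanes, shows that $f$ is even in each variable. In particular $f(-y)=f(y)$ a.e.

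It follows that every $H$ with $0\in\overline H$ carries at least half of the mass. For such $H$, Lemma 2 and (9) give $g\ge g\circ\sigma$ in $H^+$. Hence, for every $y\in H$, with values in $[0,\infty]$,
$$u(y)=u(\sigma y)+S^{-q}\int_{H^+}K(z,y)\big(g(z)-g(\sigma z)\big)\,dz\ge u(\sigma y).$$
Given distinct $y_1,y_2$ with $|y_1|\le|y_2|$, let $H$ be the set of points closer to $y_1$ than to $y_2$. Then $0\in\overline H$ and $\sigma y_1=y_2$, so $u(y_1)\ge u(y_2)$. Thus $u$ is radial and nonincreasing, and by (8) so is $f$. This completes the proof of Theorem A. $\square$

## 5. The conformal case

Let $f$ be as in Theorem B, and note that $p',q>2$. In this section put
$$v=Ef,\qquad u=E^*(v^{q-1}),\qquad V=t^{\lambda/2}v .$$
These functions are defined at every point by their integrals. By (2), $f=u^{p'-1}$ a.e. and $u\in L^{p'}_{\rm loc}$.

Since $u$ is finite a.e., $v$ is finite somewhere, so $\int kf<\infty$. By dominated convergence, $v$ and $V$ are finite, positive and continuous on $\mathbb R^n_+$. Moreover, $v^q$ is integrable on each half ball $\{|z|<R\}$. Indeed, $E(f1_{|y|<2R})\in L^q$ by Theorem A, and $E(f1_{|y|\ge2R})$ is bounded on the half ball.

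### Step 1. Inversions

For $a\in\mathbb R^d$ and $r>0$, let
$$J(z)=\frac r{|z-a|},\qquad \sigma z=a+J(z)^2(z-a),\qquad \bar u=J^\lambda\,u\circ\sigma,\qquad \bar v=J^\lambda\,v\circ\sigma .$$
Let $B\subset\mathbb R^d$ and $D\subset\mathbb R^n_+$ be the open ball and half ball with centre $a$ and radius $r$. The inversion $\sigma$ has Jacobian $J^{2d}$ on $\mathbb R^d$ and $J^{2n}$ on $\mathbb R^n_+$. Also
$$J\circ\sigma=1/J,\qquad |\sigma z-\sigma y|=J(z)J(y)|z-y|,\qquad V\circ\sigma=t^{\lambda/2}\bar v . \tag{10}$$

Put $L(z,y)=J(y)^\lambda|z-\sigma y|^{-\lambda}=J(z)^\lambda|\sigma z-y|^{-\lambda}$. Mapping the exterior of $B$ onto $B$ and using $\lambda p'=2d$, we get
$$v(z)=\int_B\big(|z-y|^{-\lambda}u^{p'-1}+L\,\bar u^{p'-1}\big)\,dy .$$
By (10), $\bar v$ is given by the same formula with $u$ and $\bar u$ exchanged. Since $\lambda q=2n$, the same computation applies to $u$ and $\bar u$. With $K=|z-y|^{-\lambda}-L$, we obtain
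$$
\begin{aligned}
v-\bar v&=\int_BK\,(u^{p'-1}-\bar u^{p'-1})\,dy&&\text{everywhere in }D,\\
u-\bar u&=\int_DK\,(v^{q-1}-\bar v^{q-1})\,dz&&\text{a.e. in }B.
\end{aligned} \tag{11}
$$
On $D\times B$ we have $0<K\le|z-y|^{-\lambda}$, because
$$L^{-2/\lambda}=|z-y|^2+r^{-2}(r^2-|z-a|^2)(r^2-|y-a|^2).$$

Call $(a,r)$ *strict* if $V<V\circ\sigma$ throughout $D$. Call it *symmetric* if $V=V\circ\sigma$ in $D$, and hence in all of $\mathbb R^n_+$.

If $V\le V\circ\sigma$ in $D$, then one of these two cases holds. Indeed, suppose $v<\bar v$ somewhere in $D$, and so on an open set. Then (11) gives first $u<\bar u$ a.e. in $B$, and then $v<\bar v$ throughout $D$.

If $(a,r)$ is symmetric, then (11) gives $u=\bar u$ a.e. in $B$. Since $f^p=u^{p'}$,
$$\int_Bf^p=\int_{\mathbb R^d\setminus B}f^p. \tag{12}$$

### Step 2. Moving the sphere

**Lemma 3.** *If $(a,\rho)$ is not strict, then $(a,r)$ is symmetric for some $r\le\rho$.*

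*Proof.* Fix $a$. For each $r$, consider the open set $\Omega_r=\{z\in D:V(z)>V(\sigma z)\}$ and the functions
$$\phi=(u-\bar u)_+1_B\in L^{p'},\qquad \psi=(v-\bar v)_+1_D\in L^q .$$
By (11) and the mean value theorem,
$$\psi\le(p'-1)E(u^{p'-2}\phi),\qquad \phi\le(q-1)E^*(v^{q-2}\psi).$$
Theorem A and Hölder's inequality give
$$\|\psi\|_q\le C\|u\|_{L^{p'}(B)}^{p'-2}\|\phi\|_{p'},\qquad \|\phi\|_{p'}\le C\|v\|_{L^q(\Omega_r)}^{q-2}\|\psi\|_q .$$
Hence there is $c>0$, independent of $r$, such that
$$\Omega_r\ne\emptyset\quad\Longrightarrow\quad \|u\|_{L^{p'}(B)}^{p'-2}\,\|v\|_{L^q(\Omega_r)}^{q-2}\ge c. \tag{13}$$

Suppose that no $r\le\rho$ is symmetric, and let $I=\{r\in(0,\rho]:\Omega_r=\emptyset\}$. By Step 1, every radius in $I$ is strict. The set $I$ contains all small $r$ by (13), and it is closed in $(0,\rho]$ by continuity of $V$.

It is also open in $(0,\rho]$. Let $r_0\in I$. By strictness and continuity, each $z$ with $|z-a|\ne r_0$ lies outside $\Omega_r$ once $r$ is close enough to $r_0$. So $\int_{\Omega_r}v^q\to0$ as $r\to r_0$, by dominated convergence. By (13), $\Omega_r=\emptyset$ for $r$ near $r_0$.

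Thus $I=(0,\rho]$ and $(a,\rho)$ is strict, a contradiction. $\square$

### Step 3. The function $V$ attains its maximum

Suppose that every pair $(a,r)$ is strict. Given $z=(x,t)$ with $t>1$, let $a$ be the point where the line through $z$ and $e$ meets $\mathbb R^d$, and let $r^2=|e-a||z-a|$. Then $e\in D$ and $\sigma e=z$, so $V(z)>V(e)$. Thus $v$ has a positive lower bound on the slab $1<t<2$. Since $\lambda<d$, this gives $u\equiv\infty$, which is false.

By Lemma 3, some pair is therefore symmetric, and (12) shows that $f\in L^p$. Since $f>0$, (12) also shows that each centre $a$ has at most one symmetric radius.

For $h\in C_c(\mathbb R^d)$ we have $|Eh(z)|\le C_h(1+|z|)^{-\lambda}$. So $t^{\lambda/2}Eh(z)\to0$ as $t\to0$ or $|z|\to\infty$. By (5) and density, $V$ is a uniform limit of such functions. Hence $V$ attains its maximum at some point $z_0=(x_0,t_0)\in\mathbb R^n_+$.

### Step 4. The formula for $f$

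Fix $a\in\mathbb R^d$. No radius $\rho>|z_0-a|$ is strict, because its half ball contains $z_0$. By Lemma 3 and Step 3, there is exactly one symmetric radius $r$, and $r\le|z_0-a|$. For this radius, $\sigma z_0$ is also a maximum point, so the same argument gives
$$r\le|\sigma z_0-a|=\frac{r^2}{|z_0-a|}.$$
Hence $r=|z_0-a|$. Since $v=\bar v$, a change of variables gives
$$\int v^{q-1}\,dz=\int J^{2n-\lambda}(v\circ\sigma)^{q-1}\,dz=\int J^\lambda v^{q-1}\,dz=|z_0-a|^\lambda\,u(a).$$
The left side does not depend on $a$, and it is finite because $u$ is finite a.e. Thus $u(a)=c\,|z_0-a|^{-\lambda}$ for all $a$, and $f=u^{p'-1}$ has the form (3).

### Step 5. Extremals and the constant

By (8), and because $q\neq p$, every extremal has a multiple that is a positive solution of (2). Extremals exist by Theorem A. The functions (3) differ only by translations, dilations and constant factors, so all of them are extremals.

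To compute $S$, use the inversion $\sigma$ with centre $-e$ and radius $\sqrt2$, which maps $\mathbb R^n_+$ onto the unit ball. With $J(z)=\sqrt2/|z+e|$, the function $f=J^{2d-\lambda}$ on $\mathbb R^d$ has the form (3). The distance identity in (10) and the substitution $\eta=\sigma y$ give
$$\|f\|_p^p=\int J^{2d}\,dy=n\omega_n,\qquad Ef(z)=J(z)^\lambda\int_{|\eta|=1}\frac{d\eta}{|\sigma z-\eta|^{\lambda}} .$$
Since $\lambda q=2n$, the substitution $\xi=\sigma z$ yields (4).

If $\lambda=n-2$, the inner integral in (4) is radial and harmonic in the ball. It therefore equals its value $n\omega_n$ at the origin, and
$$S=(n\omega_n)^{1/p'}\omega_n^{1/q}=n^{\frac{n-2}{2(n-1)}}\,\omega_n^{1-\frac1n-\frac1{2(n-1)}} .$$
This completes the proof of Theorem B. $\square$
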